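# Frobenius splitting of Hilbert schemes of points without canonical bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Thomsen proved that the Hilbert schemes of points on a smooth Frobenius split surface in characteristic $p>2$ are Frobenius split. We give a short proof, valid for every $p$, that uses no differential forms, no duality and no crepancy. It rests on two observations. The product splitting of $X^n$ preserves the rational functions with at most a simple pole along the blown-up diagonal, and symmetrizing removes a simple pole.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Varieties are irreducible. A *Frobenius splitting* of a variety $V$ [MR] is an additive map of sheaves $\phi:\mathcal O_V\to\mathcal O_V$ such that

$$\phi(a^pb)=a\,\phi(b),\qquad \phi(1)=1. \tag{1}$$

**Theorem.** *Let $X$ be a smooth quasiprojective Frobenius split surface over $k$. For every $n\ge1$, the Hilbert scheme $X^{[n]}$ of $n$ points on $X$ is Frobenius split.*

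**Previous proofs.** The theorem is due to Kumar and Thomsen [KT, Theorem 2], who assume $p>2$. They construct a dualizing line bundle on a large open subset of the symmetric product. They then use a ramification formula to prove that the Hilbert–Chow morphism is crepant over that subset. Finally, they use duality for the Frobenius morphism to turn a splitting into a section of $\omega^{1-p}$, and pull that section back.

Brion and Kumar prove crepancy in every characteristic and deduce the splitting from it [BK, Theorem 7.4.6 and §7.5]. Theirs is the simplest previous treatment that I know. For the plane, the existence of an invertible top form on the Hilbert scheme was recently reproved in [AGKS], by induction on $n$ and a computation for $n=2$. For projective Poisson surfaces with $p>2$, the preprint [Pe] constructs splittings from Pfaffians of Poisson tensors. All these arguments work with the canonical bundle of $X^{[n]}$.

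**What is new.** The contribution is the proof. I do not claim the statement as new, even for $p=2$. We start, as in [KT], from the product splitting of $X^n$, and check directly that it preserves regular functions on $X^{[n]}$. Frobenius duality, the dualizing sheaf of the symmetric product, the ramification formula and the crepancy theorem are all dropped. They are replaced by a count of exponents (Lemma 1) and a divided difference (Lemma 2), each a few lines long.

The geometric input consists of three classical facts, recalled in §2. All three are also used in [KT], and none concerns Frobenius or canonical bundles. The appendix proves the second and third, so the only substantial result taken on trust is Fogarty's smoothness theorem.

Testing maps that satisfy (1) on divisorial valuations is a standard technique (see [HW]). The count in Lemma 1 is of the kind familiar from splittings of blow-ups (compare [LMP]). The interplay of such maps with traces is studied in general in [ST]. No result of these three papers is needed here.

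## 2. Classical facts

Since $X^{[1]}=X$, assume $n\ge2$. Put $H=X^{[n]}$ and $K=k(X^n)$. Let $X^n_\circ\subset X^n$ be the open set of tuples of distinct points.

**(G1)** *$H$ is a smooth variety of dimension $2n$. Its open subset $U$ of reduced subschemes is the quotient $X^n_\circ/S_n$.* See [F1, §2] or [BK, §7.3 and Theorem 7.4.1].

In particular, the function field of $H$ is $L=K^{S_n}$.

Let $Y\subset X^n$ be the open set of tuples $(z_1,\dots,z_n)$ with no coincidence other than possibly $z_1=z_2$. Let $B$ be the blow-up of $Y$ along the smooth codimension two subvariety $\Delta=\{z_1=z_2\}$, and let $D$ be the exceptional divisor. Thus $B\setminus D=X^n_\circ$. A point of $D$ is a tuple $(z,z,z_3,\dots,z_n)\in\Delta$ together with a line $\ell\subset T_zX$.

**(G2)** *The quotient map $X^n_\circ\to U$ extends to a morphism $q:B\to H$. It sends a point of $D$ to the union of the double point $(z,\ell)$ and the points $z_3,\dots,z_n$.* Compare [F2, Lemma 4.4].

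**(G3)** *The closure $E$ of $q(D)$ is a prime divisor, and every other prime divisor of $H$ meets $U$.* This follows from the dimension of the punctual Hilbert scheme; see [I] or [Pr, Corollary 4.1].

We also fix coordinates along $\Delta$. Choose local coordinates $x,y$ at some point of $X$, let $x_i,y_i\in K$ be their pullbacks from the $i$-th factor, and put

$$s=x_1-x_2,\qquad t=y_1-y_2.$$

The local ring $R$ of $X^n$ at the generic point of $\Delta$ is regular, with maximal ideal $\mathfrak m=(s,t)$. Let $v$ be the valuation of $K$ given by the order of vanishing along $D$. On $R$ it is the $\mathfrak m$-adic order:

$$\mathfrak m^r=\{g\in R: v(g)\ge r\}\qquad(r\ge0).$$

The transposition $\tau=(1\,2)$ acts on $B$. It fixes $\Delta$ pointwise and sends $(s,t)$ to $(-s,-t)$. So it acts on the normal bundle of $\Delta$ by a scalar, and therefore *fixes $D$ pointwise*.

## 3. Proof of the theorem

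Let $\sigma$ be a splitting of $X$. On each product of affine open subsets of $X$, put

$$\phi(a_1\otimes\dots\otimes a_n)=\sigma(a_1)\otimes\dots\otimes\sigma(a_n).$$

This is well defined because $\sigma(\lambda a)=\lambda^{1/p}\sigma(a)$ for $\lambda\in k$, and it satisfies (1). The rule $\phi(g/h^p)=\phi(g)/h$ extends it to all localizations. We obtain a splitting of $X^n$ and an additive map $\phi:K\to K$ that satisfies (1), preserves $R$, and commutes with $S_n$.

It follows that $\phi$ preserves $L$ and, by (G1), induces a splitting of $U$. We show that this splitting extends to $H$. Since $H$ is normal, a rational function is regular on an open set exactly when it is regular along every prime divisor meeting that set. Every prime divisor other than $E$ meets $U$, so its local ring is preserved by $\phi$. It remains to prove that

$$\phi(\mathcal O_{H,E})\subseteq\mathcal O_{H,E}. \tag{2}$$

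Let

$$M=\{f\in K: v(f)\ge-1\}=s^{-1}\mathcal O_{B,D}$$

be the set of functions with at most a simple pole along $D$.

**Lemma 1.** $\phi(M)\subseteq M$.

*Proof.* Write $f\in M$ as $g/h^p$ with $g\in R$ and $0\ne h\in\mathfrak m$, and put $r=v(h)$. Then $g\in\mathfrak m^{pr-1}$, so $g$ is a sum of terms $a\,s^it^j$ with $a\in R$ and $i+j=pr-1$. By (1), the image of such a term under $\phi$ lies in $s^{\lfloor i/p\rfloor}t^{\lfloor j/p\rfloor}R$. Moreover,

$$\Big\lfloor \frac ip\Big\rfloor+\Big\lfloor \frac jp\Big\rfloor\ \ge\ \frac{(pr-1)-2(p-1)}{p}\ >\ r-2 .$$

Hence $\phi(g)\in\mathfrak m^{r-1}$, and $v(\phi(f))=v(\phi(g))-r\ge-1$. ∎

**Lemma 2.** $\mathcal O_{H,E}=L\cap(1+\tau)M$.

*Proof.* The morphism $q$ sends the generic point of $D$ to that of $E$. So $\mathcal O_{H,E}\subseteq\mathcal O_{B,D}$ is a local inclusion of discrete valuation rings, and therefore

$$\mathcal O_{H,E}=\{f\in L: v(f)\ge0\}.$$

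Since $\tau s=-s$, the elements of $(1+\tau)M$ are the divided differences

$$(1+\tau)\Big(\frac gs\Big)=\frac{g-\tau g}{x_1-x_2},\qquad g\in\mathcal O_{B,D}.$$

Each of them has $v\ge0$, because $\tau$ fixes $D$ pointwise and so $g-\tau g$ vanishes on $D$. Conversely, if $f\in L$ and $v(f)\ge0$, then $f$ is the divided difference of $g=x_1f$. ∎

The map $\phi$ preserves $L$, preserves $M$ by Lemma 1, and commutes with $1+\tau$. By Lemma 2 it therefore preserves $\mathcal O_{H,E}$. This is (2), and the theorem is proved. ∎

## 4. Remarks

These remarks are not used in the proof.

1. **For $p>2$ the argument is a parity argument.** Write a nonzero $f\in L$ as $s^rg$ with $v(g)=0$. Then $\tau g=(-1)^rg$, while $\tau g=g$ on $D$, so $r$ is even. Thus $\phi$ can create at worst a simple pole, and a symmetric function cannot have a simple pole.

2. **Symmetry is needed.** In general $\phi$ does not split $B$. On $\mathbb A^2$, take the splitting that sends a monomial to its $p$-th root when that root is a monomial, and to $0$ otherwise. Then $x_1y_1^{p-1}t/s$ is regular along $D$, but its image $x_1y_1/s$ is not.

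3. **Dimension two is needed in Lemma 1.** For $n=2$, the analogues of (G1)–(G3) and Lemma 2 hold for smooth $X$ of any dimension at least two, but the theorem does not. If $X$ is an ordinary abelian threefold and $p>2$, then $X$ is split, while $q^*\omega_H\cong\mathcal O_B(D)$. So $\omega_H^{1-p}$ has no nonzero section, and $X^{[2]}$ is not split, by [MR].

## Appendix. The standard proofs of (G2) and (G3)

**Proof of (G2).** Since $X$ is quasiprojective, every finite subset of $X$ lies in an affine open set $\operatorname{Spec}A$. So $B$ is covered by affine open sets $\operatorname{Spec}C$ that map into some $(\operatorname{Spec}A)^n$ and on which $D$ has an equation $u$. The $n$ projections give $C$-algebra maps $C\otimes A\to C$, written $g\mapsto g_i$. Consider the $C$-linear map

$$C\otimes A\to C^n,\qquad g\mapsto\Big(g_1,\ \frac{g_1-g_2}{u},\ g_3,\dots,g_n\Big).$$

Its kernel is the ideal $J=\{g: g_1=\dots=g_n=0\}$.

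At a closed point outside $D$, this map is equivalent to evaluation at $n$ distinct points. At a closed point of $D$, it records the value at $z$, the derivative along a nonzero vector of $\ell$, and the values at $z_3,\dots,z_n$. It is thus surjective at every closed point, so $(C\otimes A)/J\cong C^n$ as $C$-modules.

Hence $J$ defines a flat family of length $n$ subschemes with the stated fibres. The resulting morphisms $\operatorname{Spec}C\to H$ agree with the quotient map outside $D$, so they glue. ∎

**Proof of (G3).** We first check, by the usual count of commuting matrices, that the ideals $I$ of colength $r\ge 1$ in $k[[x,y]]$ form a family of dimension at most $r-1$.

An ideal $I$ together with a basis of $k[[x,y]]/I$ is determined by a triple $(\alpha,\beta,w)$. Here $\alpha,\beta$ are the commuting nilpotent matrices of $x,y$, and $w\in k^r$ represents $1$. There are finitely many nilpotent conjugacy classes. If the centralizer of $\alpha$ in the matrix algebra has dimension $c$, then the class of $\alpha$ has dimension $r^2-c$. The nilpotent matrix $\beta$ lies in a proper closed subset of that centralizer. So the triples have dimension at most $(r^2-c)+(c-1)+r$. Subtracting $r^2$ for the choice of basis gives the bound $r-1$.

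Consequently, the length $n$ subschemes of $X$ supported at exactly $m$ points form a set of dimension at most $2m+(n-m)=n+m$. For $m\le n-2$ this set has codimension at least two in $H$. For $m=n$ it is $U$. For $m=n-1$ it is $q(D)$, which is irreducible of dimension $2n-1$ because $D$ is and $q|_D$ has finite fibres. ∎
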